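\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\de{\delta}
\def\ep{\varepsilon}
\def\La{\Lambda}
\def\rr{\mathbb R}
\def\Pb{\mathbf P}
\def\Eb{\mathbf E}
\def\one{\mathbf 1}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cO{\mathcal O}
\DeclareMathOperator{\dep}{dep}

\title{Sorting probability of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every poset $Q$ on $k\ge 2$ elements, we prove that the product of $Q$ with the chain $C_m$ has \emph{sorting probability} at most $k^c\,m^{-5/4}$, where $c$ is an absolute constant. This settles, with a better exponent, the conjecture of Chan, Pak and Panova that the $d\times r\times m$ \emph{box} has sorting probability $O(1/m)$.
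\end{abstract}

\maketitle

\section{Introduction}

The \emph{sorting probability} $\de(P)$ tells how evenly one comparison can split the linear extensions of a poset $P$. The \emph{$\frac13$--$\frac23$ Conjecture} of Kislitsyn and Fredman asserts that $\de(P)\le\frac13$ unless $P$ is a chain; see \cite[\S13]{CP} for its history and \cite{ACPP} for recent progress. For many natural families $\de(P)$ tends to zero, and the problem is to find the rate.

This paper concerns the \emph{boxes} $P_{d,r,m}:=C_d\times C_r\times C_m$, where $C_m$ is the chain on $m$ elements. Chan, Pak and Panova conjectured that for fixed $d,r\ge2$,
\begin{equation}\label{eq:conj}
\de(P_{d,r,m})\,=\,O(1/m)\qquad\text{as }\ m\to\infty,
\end{equation}
see \cite[Conj.~12.3]{CPP1}. As they point out, their work on Young diagrams depends on hook-length formulas and Schur functions, which are not available in dimension three. We prove \eqref{eq:conj} by a method that needs no enumerative formula, and which allows $C_d\times C_r$ to be replaced by an arbitrary poset.

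To be precise, let $L$ be a uniformly random linear extension of a finite poset $P$, and put
$$
\de(P)\,:=\,\min_{x\ne y}\,\bigl|\,\Pb[L(x)<L(y)]-\Pb[L(y)<L(x)]\,\bigr|.
$$

\begin{thm}\label{t:main}
There is an absolute constant $c$ such that, for every poset $Q$ on $k\ge2$ elements and every $m\ge1$,
$$
\de(Q\times C_m)\,\le\,k^c\,m^{-5/4}.
$$
\end{thm}

\begin{cor}\label{c:box}
For fixed $d,r\ge2$, we have $\de(P_{d,r,m})=O\bigl(m^{-5/4}\bigr)$. In particular, \eqref{eq:conj} holds. Moreover, $\de(P_{d,r,m})\le 1/m$ whenever $m\ge(dr)^{4c}$.
\end{cor}

The same conclusions hold for boxes of any dimension. Earlier results on $Q\times C_m$ are as follows. When $Q$ is a fixed chain, the product is a rectangular Young diagram, and $\de=O(m^{-1/2})$ by \cite[Thm~1.2]{CPP1}. For the Catalan poset $C_2\times C_m$, the bound $O(m^{-5/4})$ was proved in \cite{CPP2}. In higher dimensions, Aires and Kahn \cite[Thms~1.6 and~1.8]{AK} showed that $\de(Q\times C_m)\to0$ for fixed $Q$, without an explicit rate. Aires \cite{Air} then proved the Kahn--Saks Conjecture \cite{KS}, that $\de(P)\to0$ as the width of $P$ grows. (The papers \cite{Air,ACPP,AK} write $\de$ for our $\frac12(1-\de)$.) When $d=r$, symmetry gives $\de(P_{d,r,m})=0$. We know of no earlier rate stated for boxes with distinct $d,r\ge2$.

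The value $\frac12$ plays no special role in the proof, and we deduce Theorem~\ref{t:main} from the following statement.

\begin{thm}\label{t:rho}
There is an absolute constant $c$ with the following property. Let $p\prec q$ be elements of a poset $Q$ on $k$ elements, let $0<\rho<1$, and put $\sigma:=\min\{\rho,1-\rho\}$. Then for every $m\ge1$ there are $a,b\in\{1,\dots,m\}$ such that a uniform linear extension $L$ of $Q\times C_m$ satisfies
$$
\bigl|\,\Pb[L(p,a)<L(q,b)]-\rho\,\bigr|\,\le\,(k/\sigma)^c\,m^{-5/4}.
$$
\end{thm}

The strategy is taken from \cite{CPP2}. One tunes the offset $a-b$ first, which gives precision $m^{-1/2}$. One then slides both elements together near a critical point, where the probability changes very slowly. In \cite{CPP2} the slow change is read off an exact ballot formula. We obtain it from the numerical range of a transfer operator, which describes a random walk in the order cone of $Q$.

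\subsection*{Notation}
Throughout, $k:=|Q|\ge2$ and $N:=m+1$. The letters $c,C$ stand for absolute constants, which may differ between occurrences. We denote by $K_1,K_2,\ldots$ numbers of the form $k^c$, and by $K_2(\ep),K_3(\ep),\ldots$ numbers of the form $(k/\ep)^c$, where $c\ge1$ and $0<\ep<\frac12$. Since $k\ge2$, such numbers absorb absolute constants. The phrase \emph{$N$ is large} means that $N\ge k^c$ for a suitable $c$, or $N\ge (k/\ep)^c$ in statements involving $\ep$. For $x\in\rr^Q$ we put $|x|:=\max_v|x(v)|$, and $\one\in\rr^Q$ is the all-ones vector.

\section{Sorting probability via the order polytope}

Fix $p\prec q$ in $Q$. For integers $h\ge1$ and $z\ge0$ with $h+z\le m$, define the \emph{sorting probability function}
$$
R(h,z)\,:=\,\Pb\bigl[L(p,h+z)<L(q,h)\bigr].
$$
Note that $R(h,0)=1$, and that $R(h,z)$ is nonincreasing in $z$.

The (open) \emph{order polytope} $\cO$ of $Q\times C_m$ consists of the arrays $U=(U_1,\dots,U_m)$, $U_i\in\rr^Q$, such that
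$$
0<U_1(v)<\dots<U_m(v)<1\ \text{ for all } v,\qquad U_i(v)<U_i(v')\ \text{ for all $i$ and } v\prec v'.
$$
Up to a null set, $\cO$ is a disjoint union of congruent simplices, one for each linear extension \cite{Sta}. This gives:

\begin{prop}\label{p:poly}
If $U$ is uniform in $\cO$, then $R(h,z)=\Pb\bigl[U_{h+z}(p)<U_h(q)\bigr]$.
\end{prop}

We need three estimates on $R$. They are proved in Section~\ref{s:lemmas}, after we deduce the theorems from them in Section~\ref{s:proof}. Call $(h,z)$ \emph{$\ep$-central} if $z\ge0$, $h\ge\ep N$ and $h+z\le(1-\ep)N$.

\begin{lemma}\label{l:tail}
Let $N$ be large. For all $h,z\ge1$ with $h+z\le m$,
\begin{equation}\label{eq:tail}
R(h,z)\,\le\,\frac{K_1}{z^2}\,\sqrt{N\cdot\min\{h+z,\,N-h\}}\,.
\end{equation}
\end{lemma}

\begin{lemma}\label{l:z}
Let $N$ be large. For all $\ep$-central $(h,z)$,
\begin{equation}\label{eq:z}
0\,\le\,R(h,z)-R(h,z+1)\,\le\,\frac{K_2(\ep)}{\sqrt N}\,.
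\end{equation}
\end{lemma}

Thus $R(h,\cdot)$ decreases on the scale $\sqrt N$ when $h$ is in the middle, and it does so sooner when $h$ is near either end. The third estimate is the main one. It says that $R(\cdot,z)$ is smooth on the much longer scale $N$.

\begin{lemma}\label{l:h}
Let $N$ be large. For all $\ep$-central $(h,z)$,
\begin{equation}\label{eq:h}
\bigl|R(h+2,z)-2R(h+1,z)+R(h,z)\bigr|\,\le\,\frac{K_3(\ep)}{N^2}\,.
\end{equation}
\end{lemma}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:rho}}\label{s:proof}

We begin with Theorem~\ref{t:rho}. We may assume that $N$ exceeds any fixed power of $k/\sigma$, since otherwise the bound is trivial once $c$ is increased. Put
$$
z_0:=\biggl\lfloor\frac{\sigma\sqrt N}{K_2(1/4)}\biggr\rfloor\,\ge\,\frac{\sigma\sqrt N}{2K_2(1/4)}\,,\qquad z_1:=\Bigl\lceil\sqrt{2K_1N/\sigma}\,\Bigr\rceil.
$$
By \eqref{eq:z} and \eqref{eq:tail}, respectively,
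\begin{equation}\label{eq:z0z1}
R\bigl(\lfloor N/2\rfloor,z_0\bigr)\ge1-\sigma\ge\rho,\qquad R(h,z_1)<\rho\ \text{ for all } h.
\end{equation}
In particular, $z_0<z_1$. Choose $\ep\le\frac18$ of the form $(\sigma/k)^c$, so small that $K_1\sqrt{3\ep}\,N/z_0^2<\sigma$. Let $I$ and $I'$ be the sets of integers in $[\ep N,(1-\ep)N]$ and in $[2\ep N,(1-2\ep)N]$, respectively. We may assume that $z_1\le\ep N/2$, so $(h,z)$ is $\frac\ep2$-central for all $h\in I$ and $0\le z\le z_1$. By \eqref{eq:tail} and the choice of $\ep$,
\begin{equation}\label{eq:ends}
R(h,z)<\rho\qquad\text{for all }\ h\in I\setminus I',\ \ z_0\le z\le z_1.
\end{equation}

Let $z$ be the largest integer in $[z_0,z_1]$ for which $\max_{h\in I}R(h,z)\ge\rho$. By \eqref{eq:z0z1}, it exists and $z<z_1$. Hence $R(h,z+1)<\rho$ on $I$, and \eqref{eq:z} gives
\begin{equation}\label{eq:cap}
R(h,z)\,\le\,\rho+\frac{K_2(\ep/2)}{\sqrt N}\qquad\text{for all }\ h\in I.
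\end{equation}
Let $h_1$ be the largest element of $I$ with $R(h_1,z)\ge\rho$. Then $h_1\in I'$ by \eqref{eq:ends}. Put $\ell:=\lceil N^{3/4}\rceil$. We may assume that $\ell\le\ep N$, so $h_1-\ell,\dots,h_1+1$ all lie in $I$. Write
$$
D_i\,:=\,R(h_1-i,z)-R(h_1-i+1,z),\qquad 0\le i\le\ell.
$$
Since $R(h_1+1,z)<\rho$, we have $0\le R(h_1,z)-\rho\le D_0$. By \eqref{eq:h}, we also have $D_i\ge D_0-\ell K_3(\ep/2)/N^2$ for all $i\le\ell$. Summing over $i$ and using \eqref{eq:cap}, we get
$$
\frac{K_2(\ep/2)}{\sqrt N}\ \ge\ R(h_1-\ell,z)-R(h_1,z)\ =\ \sum_{i=1}^{\ell}D_i\ \ge\ \ell D_0-\frac{\ell^2K_3(\ep/2)}{N^2}\,.
$$
Therefore,
$$
|R(h_1,z)-\rho|\,\le\,D_0\,\le\,\bigl(K_2(\ep/2)+2K_3(\ep/2)\bigr)\,N^{-5/4}.
$$
The coefficient is at most a fixed power of $k/\sigma$. This proves Theorem~\ref{t:rho}.

If $Q$ is not an antichain, then Theorem~\ref{t:main} follows by taking $\rho=\frac12$. If $Q$ is an antichain, then some automorphism of $Q\times C_m$ exchanges two minimal elements, and $\de(Q\times C_m)=0$. \qed

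\section{Proof of lemmas}\label{s:lemmas}

\subsection{Preliminaries}
Let $\xi_i(v)$, for $i\ge1$ and $v\in Q$, be independent exponential random variables of mean~$1$. Fix $o\in Q$, and identify $V:=\{x\in\rr^Q: x(o)=0\}$ with $\rr^{k-1}$. Put
$$
T_n:=\xi_1+\dots+\xi_n\in\rr^Q,\qquad S_n:=T_n-T_n(o)\one\in V.
$$
Then $S_n$ is a centered random walk in $V$. Define the \emph{depth} of $x\in\rr^Q$ and the \emph{order cone} by
$$
\dep(x):=\min_{v\prec v'}\bigl(x(v')-x(v)\bigr),\qquad \La:=\{x\in V:\dep(x)>0\}.
$$
The depth is concave, it is unchanged by adding a multiple of $\one$, and $\dep(x+y)\ge\dep(x)-2|y|$. We fix a linear extension $w:Q\to\{1,\dots,k\}$.

The density of $T_n(v)$ is $\gamma_n(t)=t^{n-1}e^{-t}/(n-1)!$ for $t>0$, and $\gamma_n(t)=0$ otherwise. Stirling's formula and the inequality $\log(1+y)\ge y-y^2$ for $|y|\le\frac12$ give
\begin{equation}\label{eq:gamma}
\sup\gamma_n\le\frac1{\sqrt n}\,,\qquad\quad \gamma_n(t)\ge\frac{e^{-(t-n)^2/n}}{5\sqrt n}\quad\text{for }\ |t-n|\le\frac n2\,.
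\end{equation}
Hence the density of $S_n$ satisfies
\begin{equation}\label{eq:phi}
\phi_n(x)\,=\,\int_{\rr}\,\prod_{v\in Q}\gamma_n\bigl(x(v)+t\bigr)\,dt\,\le\,n^{-(k-1)/2}.
\end{equation}
We also use Bernstein's inequality \cite[\S2.4]{BLM} and Kolmogorov's maximal inequality, in the forms
\begin{align}
&\Pb\bigl[\,|T_n(v)-n|\ge\sqrt{2ny}+y\,\bigr]\le2e^{-y}\qquad\text{for }\ y\ge0,\label{eq:Bern}\\
&\Pb\bigl[\,|T_i-i\one|<\sqrt{2kn}\ \text{ for all } i\le n\,\bigr]\ge\tfrac12\,.\label{eq:Kol}
\end{align}
It follows from \eqref{eq:Kol} that
\begin{equation}\label{eq:deep}
\Pb\bigl[\,x+S_1,\dots,x+S_n\in\La\,\bigr]\ge\tfrac12\qquad\text{if }\ x\in V,\ \ \dep(x)\ge3\sqrt{kn}.
\end{equation}

Let $\cA_n$ be the event that $S_1,\dots,S_n\in\La$, and put $\pi_n:=\Pb[\cA_n]$, so $\pi_0=1$. Let $u_n$ be the density of $S_n$ on the event $\cA_n$, so $\int u_n=\pi_n$. Define $\pi_n^*$ and $u_n^*$ in the same way for the walk $-S_n$. Thus $u_n$ and $u_n^*$ vanish outside $\La$, and for $y\in\La$ we have $u_1(y)=\phi_1(y)$, $u_1^*(y)=\phi_1(-y)$,
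\begin{equation}\label{eq:rec}
u_{n+1}(y)=\Eb\,u_n(y-S_1),\qquad u^*_{n+1}(y)=\Eb\,u^*_n(y+S_1).
\end{equation}
Since $-\La$ is the order cone of the dual poset $Q^*$, every estimate below for $\pi_n,u_n$ also holds for $\pi_n^*,u_n^*$. Dropping the constraints after time $\lfloor n/2\rfloor$ and using \eqref{eq:phi}, we obtain
\begin{equation}\label{eq:sup}
\sup u_n\,\le\,\pi_{\lfloor n/2\rfloor}\,(n/2)^{-(k-1)/2}.
\end{equation}

Finally, we need a crude lower bound on $\pi_n$. Put $H:=3\sqrt{kn}$. With probability at least $e^{-k^2H}$, we have $\xi_1\ge Hw$ coordinatewise. Given this, $\xi_1-Hw$ is again a vector of independent exponentials, which has positive depth with probability at least $1/k!$. In that case $\dep(\xi_1)\ge H$. By \eqref{eq:deep},
\begin{equation}\label{eq:crude}
\pi_n\,\ge\,\frac{e^{-k^2H}}{2\,k!}\,\ge\,e^{-4k^3\sqrt n}.
\end{equation}

\subsection{Doubling}
We now show that $\pi_n$ and $\pi_{2n}$ are comparable. The first lemma says that such a comparison at earlier times bounds the fluctuations of the conditioned walk. The second lemma goes in the opposite direction.

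\begin{lemma}\label{l:fluct}
Let $n,g\ge1$. Let $\Pb'$ be a probability law for $(\xi_1,\dots,\xi_n)$, such that
\begin{equation}\label{eq:dom}
\Eb'f\,\le\,(4n/t)^g\,\Eb f
\end{equation}
for all integers $1\le t\le n$ and all functions $f\ge0$ of $\xi_t,\dots,\xi_n$. Then for every $v\in Q$, in the norm of $L^2(\Pb')$,
$$
\|T_n(v)-n\|\le C\bigl(\sqrt{gn}+g\log^2(2n)\bigr),\qquad\|\xi_n(v)\|\le Cg.
$$
\end{lemma}

\begin{proof}
For $0\le j\le\log_2n$, let $X_j$ be the sum of $\xi_i(v)-1$ over $2^{-j-1}n<i\le2^{-j}n$, and put $a_j:=(j+3)g$. By \eqref{eq:dom}, an event determined by $X_j$ has $\Pb'$-probability at most $e^{a_j}$ times its $\Pb$-probability. So \eqref{eq:Bern} gives
$$
\Pb'\Bigl[\,|X_j|\ge\sqrt{2^{1-j}n\,(a_j+y)}+a_j+y\,\Bigr]\le2e^{-y}\qquad\text{for }\ y\ge0.
$$
Hence $\|X_j\|\le C\bigl(\sqrt{2^{-j}n\,a_j}+a_j\bigr)$, and the first bound follows by summing over $j$. The second bound follows from $\Pb'[\xi_n(v)>y]\le4^ge^{-y}$.
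\end{proof}

\begin{lemma}\label{l:dilate}
Suppose that $1\le M\le\sqrt n/2$ and $\Pb\bigl[\,|T_n-n\one|\le M\sqrt n\ \big|\ \cA_n\bigr]\ge\frac12$. Then
$$
\Pb\bigl[\,\cA_n,\ \dep(S_n)\ge32k\sqrt n,\ |S_n|\le200k^2M\sqrt n\,\bigr]\,\ge\,e^{-Ck^5M}\,\pi_n.
$$
\end{lemma}

\begin{proof}
Let $\cE:=\cA_n\cap\{|T_n-n\one|\le M\sqrt n\}$. On $\cE$ we have $n/2\le T_n(v)\le3n/2$ for all $v$. Put $\eta_v:=64k\,w(v)/\sqrt n$, and consider the map which multiplies $\xi_i(v)$ by $1+\eta_v$ for all $i\le n$ and $v\in Q$. Write $T_i'$ for the new partial sums. On $\cE$, for $v\prec v'$ and $1\le i\le n$, we have
$$
T'_i(v')-T'_i(v)\,\ge\,(\eta_{v'}-\eta_v)\,T_i(v)\,\ge\,\frac{64k}{\sqrt n}\,T_i(v)\,>\,0.
$$
Also, $|T_n'-n\one|\le(M+96k^2)\sqrt n$. Therefore, the image of $\cE$ is contained in the event in the lemma. By a change of variables, this image has probability
$$
\Eb\Bigl[1_{\cE}\prod_{v}(1+\eta_v)^n\,e^{-\eta_vT_n(v)}\Bigr]\ \ge\ \frac{\pi_n}2\,\exp\Bigl(-\sum_v\bigl(\tfrac12n\eta_v^2+\eta_vM\sqrt n\bigr)\Bigr).
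$$
Here we used $\log(1+\eta)\ge\eta-\eta^2/2$ for $\eta\ge0$. Since $\eta_v\le64k^2/\sqrt n$, the result follows.
\end{proof}

\begin{lemma}\label{l:double}
There is $K_4\ge k$ such that
\begin{equation}\label{eq:double}
\pi_{t-1}\,\le\,(4n/t)^{K_4}\,\pi_n\qquad\text{for all }\ 1\le t\le n.
\end{equation}
Moreover, for $n\ge K_4$,
\begin{equation}\label{eq:sep}
\int_{\La_n}u_n\,\ge\,e^{-K_4}\,\pi_n,\quad\text{where }\ \La_n:=\bigl\{x\in V:\ \dep(x)\ge32k\sqrt n,\ |x|\le K_4\sqrt n\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda$ be a sufficiently large absolute constant, and put $g:=k^{3\lambda}$. The constants $C$ in this proof do not depend on $\lambda$. We prove by induction on $n\ge1$ that
\begin{equation}\label{eq:ind}
\pi_n\,\le\,2^g\,\pi_{2n}.
\end{equation}
For $n\le k^{4\lambda}$ this follows from \eqref{eq:crude}, since $\pi_{2n}\ge\exp(-6k^{3+2\lambda})\ge2^{-g}$.

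Let $n>k^{4\lambda}$, and assume \eqref{eq:ind} for all smaller values. Applying it $\lceil\log_2(n/s)\rceil$ times, we get $\pi_s\le(2n/s)^g\pi_n$ for $1\le s\le n$. Together with $\pi_0\le k!\,\pi_1\le2^g\pi_1$, this gives
\begin{equation}\label{eq:double-g}
\pi_{t-1}\,\le\,(4n/t)^g\,\pi_n\qquad\text{for all }\ 1\le t\le n.
\end{equation}
A function $f\ge0$ of $\xi_t,\dots,\xi_n$ is independent of $\cA_{t-1}$, so $\Eb[f\,|\,\cA_n]\le(\pi_{t-1}/\pi_n)\,\Eb f$. Thus Lemma~\ref{l:fluct} applies to $\Pb':=\Pb[\,\cdot\,|\,\cA_n]$. Since $\sqrt g\le n^{3/8}$ and $\log^2(2n)\le Cn^{1/8}$, it gives $\|T_n(v)-n\|\le C\sqrt{gn}$.

By Chebyshev's inequality, the hypothesis of Lemma~\ref{l:dilate} holds with $M=C\sqrt{kg}$. Indeed, for large $\lambda$ we have $M\le k^{2\lambda}/2\le\sqrt n/2$. Now Lemma~\ref{l:dilate} and \eqref{eq:deep} give
$$
\pi_{2n}\,\ge\,\tfrac12\,\exp\bigl(-Ck^{6}\sqrt g\,\bigr)\,\pi_n\,\ge\,2^{-g}\,\pi_n,
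$$
again for large $\lambda$. This completes the induction.

Consequently, \eqref{eq:double-g} holds for all $n$, and the conclusion of Lemma~\ref{l:dilate} holds for all $n>k^{4\lambda}$ with $M=C\sqrt{kg}$. Both claims follow by taking $K_4$ to be a large enough power of $k$.
\end{proof}

\subsection{The bridge}
Consider the measure $e^{-k\tau}\,dT_1\cdots dT_m\,d\tau$ on the set of $(T_1,\dots,T_m,\tau)$ such that $\tau>0$ and $U:=(T_1,\dots,T_m)/\tau$ lies in $\cO$. Let $Z$ be its total mass, and let $\mu$ be the corresponding probability measure. We continue to write $\xi_i=T_i-T_{i-1}$, with $T_0=0$. Informally, $\mu$ is the law of the walk conditioned on $\cA_m$ and on $S_N=0$.

Under $\mu$, the point $U$ is uniform in $\cO$ and independent of $\tau$. The density of $\tau$ is proportional to $\tau^{km}e^{-k\tau}$, so $\tau$ has mean $m+1/k$ and variance at most $m$. Writing $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$, we get
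\begin{equation}\label{eq:tau}
\|\tau\|_\mu\ge m,\qquad\|\tau-N\|_\mu\le\sqrt N.
\end{equation}
For $1\le n\le m$ and every function $f\ge0$ of $\xi_1,\dots,\xi_n$, we have
\begin{equation}\label{eq:Markov}
Z\cdot\Eb_\mu f\,=\,\Eb\bigl[\,f\,1_{\cA_n}\,u^*_{N-n}(S_n)\,\bigr].
\end{equation}
For $n=m$, this follows from the formula for $\phi_1(-S_m)$ in \eqref{eq:phi} by the substitution $\tau=t+T_m(o)$. For smaller $n$, it follows from \eqref{eq:rec} by downward induction.

\begin{lemma}\label{l:Z}
If $N$ is large, then $Z\ge e^{-K_5}\,\pi_N\,\pi_N^*\,N^{-(k-1)/2}$.
\end{lemma}

\begin{proof}
Put $n:=\lfloor N/3\rfloor$ and $b:=N-2n$, so $n\le b\le2n$. By \eqref{eq:Markov},
$$
Z\,=\,\iint u_n(x)\,G(x,y)\,u_n^*(y)\,dx\,dy,\qquad G(x,y):=\int_{\rr}\psi(t)\prod_v\gamma_b\bigl(t+y(v)-x(v)\bigr)\,dt,
$$
where $\psi(t)$ is the conditional probability that $x+S_i\in\La$ for all $0<i<b$, given that $T_b=t\one+y-x$.

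Let $x,y\in\La_n$ and $|t-b|\le\sqrt b$. Then the prescribed value of $T_b$ satisfies
\begin{equation}\label{eq:Tb}
|T_b-b\one|\,\le\,(1+2K_4)\sqrt b\,\le\,b/2.
\end{equation}
We claim that $\psi(t)\ge\frac12$. Put $H:=\sqrt{2kb}\le b/2$. By \eqref{eq:Kol}, with probability at least $\frac12$,
$$
\Bigl|\frac{T_i(v)}{T_b(v)}-\frac ib\Bigr|\,<\,\frac{4H}b\qquad\text{for all }\ i\le b,\ v\in Q.
$$
The ratios $T_i(v)/T_b(v)$ are jointly independent of $T_b$, so this event has the same probability after conditioning. On this event, \eqref{eq:Tb} gives $|T_i-\frac ibT_b|<6H$, and hence
$$
\dep(x+S_i)\,\ge\,\dep\bigl((1-\tfrac ib)x+\tfrac ib\,y\bigr)-12H\,\ge\,32k\sqrt n-24\sqrt{kn}\,>\,0.
$$
This proves the claim. By \eqref{eq:gamma} and \eqref{eq:Tb}, we conclude that
$$
G(x,y)\,\ge\,5^{-k}\,e^{-k(1+2K_4)^2}\,b^{-(k-1)/2}\qquad\text{for }\ x,y\in\La_n.
$$
Now apply \eqref{eq:sep} to $u_n$ and $u_n^*$, and use $\pi_n\ge\pi_N$, $\pi_n^*\ge\pi_N^*$ and $b\le N$.
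\end{proof}

\begin{lemma}\label{l:compare}
Let $N$ be large. For $1\le s\le N$, we have, in the norm of $L^2(\La)$,
\begin{equation}\label{eq:L2}
\|u_s\|\cdot\|u_s^*\|\,\le\,(4N/s)^{K_6}\,Z.
\end{equation}
For $1\le t\le n\le3N/4$ and every function $f\ge0$ of $\xi_t,\dots,\xi_n$, we have
\begin{equation}\label{eq:mu-dom}
\Eb_\mu f\,\le\,(4N/t)^{K_6}\,\Eb f.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:double} and \eqref{eq:sup},
$$
\int u_s\,\le\,(4N/s)^{K_4}\,\pi_N,\qquad\sup u_s\,\le\,(4N/s)^{2K_4}\,\pi_N\,N^{-(k-1)/2},
$$
and likewise for $u_s^*$. Since $\|u_s\|^2\le\sup u_s\cdot\int u_s$, Lemma~\ref{l:Z} gives \eqref{eq:L2}. Next, \eqref{eq:Markov} gives
$$
Z\cdot\Eb_\mu f\,\le\,\pi_{t-1}\cdot\Eb f\cdot\sup u^*_{N-n}\,\le\,(4N/t)^{K_4}\,16^{2K_4}\,\pi_N\,\pi_N^*\,N^{-(k-1)/2}\;\Eb f,
$$
and Lemma~\ref{l:Z} gives \eqref{eq:mu-dom}.
\end{proof}

\begin{lemma}\label{l:moments}
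Let $N$ be large, let $U$ be uniform in $\cO$, and put $U_0:=0$, $U_N:=\one$. For $v\in Q$ and $1\le i\le m$, with $\bar\imath:=\min\{i,N-i\}$, we have
\begin{equation}\label{eq:moments}
\bigl\|U_i(v)-i/N\bigr\|_\mu^2\,\le\,\frac{K_7\sqrt{\bar\imath}}{N^{3/2}}\,,\qquad\bigl\|U_{i+1}(v)-U_i(v)\bigr\|_\mu\,\le\,\frac{K_7}{\bar\imath}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le n\le3N/4$. By \eqref{eq:mu-dom}, the hypothesis of Lemma~\ref{l:fluct} holds for $\mu$ with
$$
g\,:=\,K_6\bigl(1+\log(N/n)\bigr)\,\le\,CK_6\,(N/n)^{1/4}.
$$
Hence $\|T_n(v)-n\|_\mu\le Cg\sqrt n$ and $\|\xi_n(v)\|_\mu\le Cg$. Since $U$ and $\tau$ are independent, \eqref{eq:tau} gives
\begin{align*}
m\,\|U_n(v)-n/N\|_\mu\,&\le\,\|T_n(v)-n\tau/N\|_\mu\,\le\,Cg\sqrt n+n/\sqrt N\,\le\,CK_6\,(nN)^{1/4},\\
m\,\|U_n(v)-U_{n-1}(v)\|_\mu\,&\le\,\|\xi_n(v)\|_\mu\,\le\,CK_6\,N/n.
\end{align*}
This proves \eqref{eq:moments} for $i\le N/2$. For $i>N/2$, apply the same two bounds with $n=N-i$ to the array $(\one-U_{N-j})_{j}$, which is uniform in the order polytope of $Q^*\times C_m$.
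\end{proof}

\subsection{Proof of Lemma~\ref{l:tail}}
If $U_{h+z}(p)<U_h(q)$, then
$$
\Bigl(U_h(q)-\frac hN\Bigr)-\Bigl(U_{h+z}(p)-\frac{h+z}N\Bigr)\,>\,\frac zN\,.
$$
For both $i=h$ and $i=h+z$, we have $\bar\imath\le\min\{h+z,N-h\}$. Now Proposition~\ref{p:poly}, \eqref{eq:moments} and Markov's inequality for the square give \eqref{eq:tail}, provided that $K_1\ge4K_7$. \qed

\subsection{Proof of Lemma~\ref{l:z}}
Put $j:=h+z$. By Proposition~\ref{p:poly}, the difference $R(h,z)-R(h,z+1)$ is the probability of the event
$$
\cE\,:=\,\bigl\{U_j(p)<U_h(q)<U_{j+1}(p)\bigr\}.
$$
We bound it by deforming the order polytope. Let $F:=\{v\in Q: v\succcurlyeq q\}$, and note that $p\notin F$. For $0\le s<1$, let $\Psi_s$ be the map which applies $y\mapsto y+sy(1-y)$ to all coordinates $U_i(v)$ with $v\in F$, and fixes the other coordinates. This function of $y$ is an increasing bijection of $[0,1]$, and it is at least $y$. Since $F$ is closed upwards, $\Psi_s$ maps $\cO$ injectively into $\cO$. Therefore, for every $f\ge0$ on $\cO$,
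\begin{equation}\label{eq:flow}
\Eb_\mu\Bigl[f(\Psi_sU)\prod_{v\in F}\prod_{i=1}^m\bigl(1+s(1-2U_i(v))\bigr)\Bigr]\,\le\,\Eb_\mu f(U),
\end{equation}
with equality at $s=0$. Take
$$
f(U)\,:=\,\min\Bigl\{\max\bigl\{U_h(q)-U_j(p),\,0\bigr\},\ U_{j+1}(p)-U_j(p)\Bigr\}.
$$
This function is Lipschitz, so we can differentiate \eqref{eq:flow} at $s=0$ under the expectation. Since $\sum_{i=1}^m(1-2i/N)=0$, we obtain
$$
\Eb_\mu\bigl[1_{\cE}\,U_h(q)\bigl(1-U_h(q)\bigr)\bigr]\,\le\,2\,\Eb_\mu\Bigl[f(U)\sum_{v\in F}\sum_{i=1}^m\Bigl(U_i(v)-\frac iN\Bigr)\Bigr].
$$
By \eqref{eq:moments}, we have $\|f\|_\mu\le K_7/(\ep N)$, and the double sum has norm at most $k\sqrt{K_7N}$. So the right-hand side is at most $2kK_7^{3/2}/(\ep\sqrt N)$.

On the event $|U_h(q)-h/N|\le\ep/2$, we have $U_h(q)(1-U_h(q))\ge\ep/4$. The complement of this event has probability at most $4K_7/(\ep^2N)$, again by \eqref{eq:moments}. Hence
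$$
\mu(\cE)\,\le\,\frac{8kK_7^{3/2}}{\ep^2\sqrt N}+\frac{4K_7}{\ep^2N}\,,
$$
which proves \eqref{eq:z}. \qed

\subsection{The transfer operator}
We regard the complex Hilbert space $L^2(\La)$ as a subspace of $L^2(V)$, extending functions by zero. Define a contraction $A$ of $L^2(\La)$ by $Af(y):=\Eb f(y-S_1)$ for $y\in\La$. Its adjoint is $A^*f(y)=\Eb f(y+S_1)$. By \eqref{eq:rec},
$$
u_{n+1}=Au_n,\qquad u_{n+1}^*=A^*u_n^*.
$$
For $k\ge3$ the walk is not symmetric, and $A$ is not self-adjoint. In place of the spectral theorem, we use the following result.

\begin{thm}[Crouzeix--Palencia \cite{CrP}]\label{t:CrP}
Let $A$ be a bounded operator on a complex Hilbert space, with numerical range $W(A):=\{\langle Af,f\rangle:\|f\|=1\}$. For every polynomial $\Phi$,
$$
\|\Phi(A)\|\,\le\,(1+\sqrt2)\sup_{\zeta\in W(A)}|\Phi(\zeta)|.
$$
\end{thm}

\begin{lemma}\label{l:Ritt}
For all integers $j\ge0$ and $n\ge1$, with $0^0:=1$, we have
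\begin{equation}\label{eq:Ritt}
\|(1-A)^jA^n\|\,\le\,3\,(8j/n)^j,
\end{equation}
and the same bound holds for $A^*$.
\end{lemma}

\begin{proof}
The set $\Gamma:=\{\zeta\in\mathbb C:|1-\zeta|\le8(1-|\zeta|)\}$ is closed and convex. We show that $W(A)\subseteq\Gamma$. For a unit vector $f\in L^2(\La)$, Plancherel's formula in $L^2(V)$ expresses $\langle Af,f\rangle$ as the average of
$$
\chi(\theta)\,:=\,\Eb\,e^{-\mathrm i\,\theta\cdot S_1}\,=\,\prod_{v\in Q}(1+\mathrm i\,\theta_v)^{-1}
$$
with respect to the probability measure $|\widehat f(\theta)|^2\,d\theta$. Here $\theta=(\theta_v)_{v\ne o}\in\rr^{k-1}$, and we put $\theta_o:=-\sum_{v\ne o}\theta_v$. So it suffices to check that $\chi(\theta)\in\Gamma$ for all $\theta$.

Let $s:=\sum_{v\in Q}\theta_v^2$. Then $|\chi|\le(1+s)^{-1/2}$, so $1-|\chi|\ge\frac14\min\{s,1\}$. If $s\ge1$, then $|1-\chi|\le2\le8(1-|\chi|)$. Suppose that $s<1$. Since $\sum_{v\in Q}\theta_v=0$, an argument of $\chi$ is $\sum_v(\theta_v-\arctan\theta_v)$, which has absolute value at most $s$. Hence $|1-\chi|\le1-|\chi|+s\le5(1-|\chi|)$.

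For $\zeta\in\Gamma$, we have $|(1-\zeta)^j\zeta^n|\le8^j(1-|\zeta|)^j|\zeta|^n\le(8j/n)^j$. Now \eqref{eq:Ritt} follows from Theorem~\ref{t:CrP}, and the bound for $A^*$ follows by taking adjoints.
\end{proof}

\subsection{Proof of Lemma~\ref{l:h}}
Fix $z$, and let $\Delta$ denote the forward difference in the first argument of $R$. Define a bilinear form on $L^2(\La)$ by
$$
\cB(f,f')\,:=\,\int_\La f(x)\;\Eb\bigl[f'(x+S_z)\,1_{\cE(x)}\bigr]\,dx,
$$
where $\cE(x)$ is the event that $x+S_1,\dots,x+S_z\in\La$ and $x(p)+T_z(p)<x(q)$. By the Cauchy--Schwarz inequality, $|\cB(f,f')|\le\|f\|\,\|f'\|$. By Proposition~\ref{p:poly}, \eqref{eq:Markov} and the Markov property at time $a$,
$$
Z\cdot R(a,z)\,=\,\cB\bigl(u_a,\,u^*_{N-a-z}\bigr)\qquad\text{for }\ 1\le a\le m-z.
$$
The form $\cB$ does not depend on $a$. Using the identity
$$
\cB(Af,f')-\cB(f,A^*f')\,=\,\cB\bigl((A-1)f,f'\bigr)+\cB\bigl(f,(1-A^*)f'\bigr)
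$$
and induction on $j$, we obtain for $a+j\le m-z$:
\begin{equation}\label{eq:Leibniz}
Z\cdot\Delta^jR(a,z)\,=\,\sum_{i=0}^j\binom ji\,\cB\bigl((A-1)^iu_a,\ (1-A^*)^{j-i}u^*_{N-a-z-j}\bigr).
\end{equation}

Let $(h,z)$ be $\ep$-central, and put $s:=\lfloor\ep N/4\rfloor$. Suppose that $h\le a$ and $a+j\le h+s$. Then both $a$ and $N-a-z-j$ are at least $2s$. Write $u_a=A^{a-s}u_s$, and similarly for $u^*_{N-a-z-j}$. From \eqref{eq:Leibniz}, \eqref{eq:Ritt} and \eqref{eq:L2}, we get
\begin{equation}\label{eq:high}
|\Delta^jR(a,z)|\,\le\,9\,\Bigl(\frac{16j}s\Bigr)^j\,\frac{\|u_s\|\,\|u_s^*\|}Z\,\le\,e^{K_8(\ep)}\,\Bigl(\frac{16j}s\Bigr)^j.
\end{equation}

For $j=2$, this is \eqref{eq:h} with a constant exponential in $K_8(\ep)$, which already suffices when $Q$ is fixed. To make the constant polynomial, we interpolate between \eqref{eq:high} and the trivial bound $0\le R\le1$. Take $j:=\lceil K_8(\ep)\rceil\ge3$ and $\ell:=\lfloor s/120\rfloor$. Since $N$ is large, $\ell\ge2j^2$. Let
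$$
\Phi(t)\,:=\,\sum_{i=0}^{j-1}\binom ti\,\Delta^iR(h,z)
$$
be the polynomial of degree less than $j$ which agrees with $R(h+t,z)$ at $t=0,\dots,j-1$. For integers $j\le t\le\ell$, Newton's formula with remainder reads
$$
R(h+t,z)-\Phi(t)\,=\,\sum_{i=0}^{t-j}\binom{t-i-1}{j-1}\,\Delta^jR(h+i,z).
$$
The binomial coefficients on the right sum to $\binom tj\le(et/j)^j$. By \eqref{eq:high}, the right-hand side has absolute value at most $(16e^2t/s)^j\le1$. Hence $|\Phi(t)|\le2$ at all integers $t\in[0,\ell]$.

Write $\|\cdot\|_\infty$ for the maximum norm on the real interval $[0,\ell]$. Markov's polynomial inequality \cite[\S5.1]{BE} states that $\|f'\|_\infty\le(2j^2/\ell)\,\|f\|_\infty$ for all polynomials $f$ of degree at most $j$. Every point of $[0,\ell]$ is within $\frac12$ of an integer, so
$$
\|\Phi\|_\infty\,\le\,2+\tfrac12\|\Phi'\|_\infty\,\le\,2+\tfrac12\|\Phi\|_\infty,
$$
and $\|\Phi\|_\infty\le4$. Two more applications of Markov's inequality give
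$$
|\Delta^2R(h,z)|\,=\,|\Phi(2)-2\Phi(1)+\Phi(0)|\,\le\,\|\Phi''\|_\infty\,\le\,\frac{16j^4}{\ell^2}\,\le\,\frac{C\,K_8(\ep)^4}{\ep^2N^2}\,.
$$
This proves \eqref{eq:h}. \qed

\section{Final remarks and open problems}

\subsection{}
The argument in \cite{CPP2} uses matching upper and lower bounds on the first difference of $R$, and the exact location of its critical point. Neither is needed in Section~\ref{s:proof}. Our replacement is a discrete form of Glaeser's inequality $|f'|^2\le2f\sup|f''|$ for nonnegative functions \cite{Gla}. The two-step approximation is also close in spirit to the Bambah--Chowla bound on gaps between sums of two squares \cite{BC}.

\subsection{}
Several tools in Section~\ref{s:lemmas} have known antecedents. For a fixed cone, much more precise asymptotics for survival probabilities and local probabilities were found by Denisov and Wachtel \cite{DW}, and the three-part decomposition in Lemma~\ref{l:Z} follows their approach. We gave direct proofs because we need control of the constants in terms of $k$. The bound \eqref{eq:sep} is a separation lemma in the sense of Lawler \cite{Law}.

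Bounds such as \eqref{eq:Ritt} are known as \emph{time regularity}, or the \emph{Ritt property}; see \cite{Dun} for centered random walks. Deducing them from the numerical range is standard. What matters here is that restricting the walk to the cone cannot enlarge the numerical range. The last step in the proof of Lemma~\ref{l:h} is an interpolation of Landau--Kolmogorov type, in which the passage from integer points to an interval is due to Ehlich and Zeller \cite{EZ}.

\subsection{}
We do not know whether the exponent $\frac54$ is optimal. For $Q=C_2$, its optimality in Theorem~\ref{t:main} is conjectured in \cite{CPP2}. In Theorem~\ref{t:rho}, it cannot be replaced by any number greater than $\frac32$. Indeed, fix $Q$, $p$ and $q$. We have $\Pb[L(p,a)<L(q,b)]=1$ for $a\le b$, and by Lemma~\ref{l:tail} this probability is less than $\frac14$ when $a-b>2\sqrt{K_1N}$. So it takes only $O(m^{3/2})$ values in $[\frac14,\frac34]$, and some $\rho$ in this interval is at distance $\Omega(m^{-3/2})$ from all of its values.

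\subsection{}
The constant $c$ in Theorem~\ref{t:main} is effective, but we have made no attempt to optimize it. The theorem gives no information when the three sides of the box are of the same order. It would be interesting to know whether $\de(P_{d,r,m})\le C/m$ holds with an absolute constant $C$ for all $2\le d\le r\le m$.

\begin{thebibliography}{ACPP}

\bibitem[Air]{Air} M.~Aires, Proof of the Kahn--Saks Conjecture, preprint (2026), arXiv:2609.30895.

\bibitem[ACPP]{ACPP} M.~Aires, S.~H.~Chan, I.~Pak and G.~Panova, Breaking the infinite barrier in the $\frac13$--$\frac23$ Conjecture, preprint (2026), arXiv:2609.30888.

\bibitem[AK]{AK} M.~Aires and J.~Kahn, Variance vs.\ range for linear extensions, and balancing extensions in posets of bounded width, preprint (2025), arXiv:2510.26134.

\bibitem[BC]{BC} R.~P.~Bambah and S.~Chowla, On numbers which can be expressed as a sum of two squares, \emph{Proc. Nat. Inst. Sci. India} \textbf{13} (1947), 101--103.

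\bibitem[BE]{BE} P.~Borwein and T.~Erd\'elyi, \emph{Polynomials and polynomial inequalities}, Springer, 1995.

\bibitem[BLM]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration inequalities}, Oxford Univ. Press, 2013.

\bibitem[CP]{CP} S.~H.~Chan and I.~Pak, Linear extensions of finite posets, arXiv:2311.02743.

\bibitem[CPP1]{CPP1} S.~H.~Chan, I.~Pak and G.~Panova, Sorting probability for large Young diagrams, \emph{Discrete Analysis} 2021:24, 57~pp.

\bibitem[CPP2]{CPP2} S.~H.~Chan, I.~Pak and G.~Panova, Sorting probability of Catalan posets, \emph{Adv. Appl. Math.} \textbf{129} (2021), 102221.

\bibitem[CrP]{CrP} M.~Crouzeix and C.~Palencia, The numerical range is a $(1+\sqrt2)$-spectral set, \emph{SIAM J. Matrix Anal. Appl.} \textbf{38} (2017), 649--655.

\bibitem[DW]{DW} D.~Denisov and V.~Wachtel, Random walks in cones, \emph{Ann. Probab.} \textbf{43} (2015), 992--1044.

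\bibitem[Dun]{Dun} N.~Dungey, Time regularity for random walks on locally compact groups, \emph{Probab. Theory Related Fields} \textbf{137} (2007), 429--442.

\bibitem[EZ]{EZ} H.~Ehlich and K.~Zeller, Schwankung von Polynomen zwischen Gitterpunkten, \emph{Math. Z.} \textbf{86} (1964), 41--44.

\bibitem[Gla]{Gla} G.~Glaeser, Racine carr\'ee d'une fonction diff\'erentiable, \emph{Ann. Inst. Fourier} \textbf{13} (1963), 203--210.

\bibitem[KS]{KS} J.~Kahn and M.~Saks, Balancing poset extensions, \emph{Order} \textbf{1} (1984), 113--126.

\bibitem[Law]{Law} G.~F.~Lawler, Hausdorff dimension of cut points for Brownian motion, \emph{Electron. J. Probab.} \textbf{1} (1996), no.~2.

\bibitem[Sta]{Sta} R.~P.~Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} \textbf{1} (1986), 9--23.

\end{thebibliography}

\end{document}
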